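\documentclass[a4paper,12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb R}
\newcommand{\WF}{\mathrm{WF}_s}
\newcommand{\HWF}{\mathrm{HWF}_s}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[An elementary proof of the Gevrey smoothing effect]
{An elementary proof of the microlocal smoothing effect
for the Schr\"odinger equation in a Gevrey class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Microlocal smoothing effect, Gevrey class, Gaussian weight.}
\subjclass[2020]{Primary 35B65, Secondary 35A18, 35Q41}

\begin{abstract}
We give a short proof of Mizuhara's theorem on the Gevrey homogeneous
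wave front set for Schr\"odinger equations with long-range variable
coefficients. It rests on one energy estimate, with a Gaussian weight in
position followed by a Gaussian weight in frequency. Neither almost
analytic extensions nor pseudodifferential calculus are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives a new proof of the theorem of Mizuhara \cite{Mi} on the
microlocal Gevrey regularity of solutions to Schr\"odinger equations.
The hypotheses and the conclusions are the same as in \cite{Mi}.

We work with the operator
\[
P=\frac12\sum_{j,k=1}^n a_{jk}(x)D_jD_k+\sum_{j=1}^n b_j(x)D_j+c(x)
\quad (D_j=-i\partial_{x_j})
\]
on $\R^n$. Fix $s>1$ and put $\langle x\rangle=(1+|x|^2)^{1/2}$.
A function $f\in C^\infty(\R^n)$ is said to have {\it order} $\nu$ if,
for some $C>0$,
\[
|\partial^\alpha f(x)|\le C^{1+|\alpha|}\alpha!^s
\langle x\rangle^{\nu-|\alpha|}
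\quad(\alpha\in\mathbb Z_+^n,\ x\in\R^n).
\]

\medskip
\noindent{\bf Assumption (A)}\enskip
At every point, $(a_{jk}(x))$ is a real, symmetric, positive definite
matrix. For some $\sigma>0$,
\begin{itemize}
\item $a_{jk}-\delta_{jk}$ has order $-\sigma$,
\item $\re b_j$ has order $1-\sigma$ and $\im b_j$ has order $1/s-1-\sigma$,
\item $\re c$ has order $2-\sigma$ and $\im c$ has order $1/s-\sigma$.
\end{itemize}

\medskip
\noindent{\bf Remark.}\enskip
Decreasing $\sigma$ preserves (A), so we take $0<\sigma<1/s$ throughout.

\medskip
Let $T>0$, and let $u\in C([0,T];L^2(\R^n))$ satisfy
\begin{equation}\label{eqn:ivp}
\partial_tu+iPu=0\quad\text{in }(0,T)\times\R^n,\qquad u(0)=u_0
\end{equation}
in the sense of distributions.

Craig-Kappeler-Strauss \cite{CKS} showed that decay of $u_0$ along a
backward nontrapping bicharacteristic makes $u(t)$ microlocally smooth on
that curve. Their result was developed further by Wunsch \cite{Wu} in the
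$C^\infty$ category, by Robbiano-Zuily \cite{RZ} in the analytic
category, and by Kajitani-Taglialatela \cite{KT} in Gevrey classes.
Nakamura \cite{Na} treated long-range perturbations by means of the
homogeneous wave front set. The analytic version of his theorem is due to
Martinez-Nakamura-Sordoni \cite{MNS}, and the Gevrey version to Mizuhara
\cite{Mi}. A recent account of the literature is given in \cite{FI}.

The only earlier proof of the Gevrey version that we know is the original
one. It relies on exponential estimates for the FBI transform, which are
derived from the almost analytic extensions of Jung \cite{Ju}, the
Weyl-H\"ormander calculus for a metric on $\R^{4n}$, and several lemmas
of \cite{MNS}. A second propagation theorem is then needed for the
bounded part of the bicharacteristic.

Our purpose is to dispense with these tools. We pass to coordinates which
follow the bicharacteristic, multiply the solution by a wide Gaussian,
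and then apply a Gaussian Fourier multiplier. The first factor commutes
with the coefficients, and the commutator with the second is controlled
by Young's inequality. The logarithm of the resulting $L^2$ norm obeys a
linear differential inequality along the whole half-trajectory, and both
assertions of the theorem follow from it. Apart from elementary Fourier
analysis, we use only the existence of Gevrey cutoff functions.

The plan of applying Gronwall's inequality to a weighted norm along the
backward trajectory is that of \cite{MNS} and \cite{Mi}, and the
individual devices used below also have precedents. A Gaussian multiplier
composed with a quadratic exponential weight was introduced by Tataru
\cite{Ta} for unique continuation. Filippas-Laurent-L\'eautaud \cite{FLL}
used such a weight for Schr\"odinger operators with partially Gevrey
coefficients. Lemma \ref{lem:comm} is a variant of the usual Fourier-side
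estimate for Gevrey weights, cf.\ Foias-Temam \cite{FT}. Our change of
variables combines a lens transform with the expansion about a classical
path, cf.\ Hepp \cite{He}. For wave packets moving along such paths in
the $C^\infty$ short-range problem, see Kato-Ogawa-Yoneyama \cite{KOY}.
Finally, choosing a truncation radius according to the size of the energy
goes back to Yudovich's uniqueness argument \cite{Yu}, where an exponent
is chosen in this way.

We now recall the two wave front sets. For $h,\mu>0$ the FBI transform
\[
T_{h,\mu}g(x,\xi)=2^{-n/2}\mu^{n/4}(\pi h)^{-3n/4}
\int e^{i(x-x')\cdot\xi/h-\mu|x-x'|^2/2h}g(x')\,dx'
\]
is an isometry from $L^2(\R^n)$ into $L^2(\R^{2n})$. In the following
definitions $g\in L^2(\R^n)$, and $\mu>0$ is arbitrary but fixed.

\begin{definition}\label{def:wf}
For $\xi_0\ne0$, we write $(x_0,\xi_0)\notin\WF(g)$ when
\[
\|T_{h,\mu}g\|_{L^2(\Omega)}\le Ce^{-\delta/h^{1/s}}\quad(0<h\le1)
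\]
for some $C,\delta>0$ and some neighborhood $\Omega$ of $(x_0,\xi_0)$.
\end{definition}

\begin{definition}\label{def:hwf}
For $(x_0,\xi_0)\ne0$, we write $(x_0,\xi_0)\notin\HWF(g)$ when
\[
e^{\delta(|x|^{1/s}+|\xi|^{1/s})}\,T_{1,\mu}g\in L^2(\Sigma)
\]
for some $\delta>0$ and some conic neighborhood $\Sigma\subset\R^{2n}$ of
$(x_0,\xi_0)$.
\end{definition}

Put $p(x,\xi)=\frac12\sum a_{jk}(x)\xi_j\xi_k$, and let
$\gamma(\tau)=(y(\tau),\eta(\tau))$, $\tau\in\R$, solve
\begin{equation}\label{eqn:ham}
\dot y=\partial_\xi p(y,\eta),\qquad \dot\eta=-\partial_xp(y,\eta).
\end{equation}
The curve $\gamma$ is {\it backward nontrapping} when
$|y(\tau)|\to\infty$ as $\tau\to-\infty$. In that case
$\eta_-=\lim_{\tau\to-\infty}\eta(\tau)$ exists and is not zero (the
proof is recalled in Section \ref{sec:energy}). The result to be proved
is the following.

\begin{theorem}[{Mizuhara \cite[Theorem 1.1]{Mi}}]\label{thm:main}
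Suppose \textup{(A)}, and let $\gamma$ be backward nontrapping.
If $t_0>0$ and
\begin{equation}\label{eqn:main-1}
(-t_0\eta_-,\eta_-)\notin\HWF(u_0),
\end{equation}
then
\begin{equation}\label{eqn:main-2}
((t-t_0)\eta_-,\eta_-)\notin\HWF(u(t))\quad(0<t<\min(t_0,T)).
\end{equation}
If also $t_0<T$, then for every $t$ in a neighborhood of $t_0$,
\begin{equation}\label{eqn:main-3}
\gamma\cap\WF(u(t))=\emptyset.
\end{equation}
\end{theorem}

Section \ref{sec:weight} collects the properties of the Gaussian weight.
The energy estimate is obtained in Section \ref{sec:energy}, and Theorem
\ref{thm:main} is deduced from it in Section \ref{sec:thm}.

\section{Gaussian weights}\label{sec:weight}

The estimates of this section do not involve the equation. We write
$\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of
$L^2$, the latter being linear in the first entry, and $\widehat f$ for
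the unitary Fourier transform.

Fix $B\ge1$ and $0<\rho\le1$. For $0<h\le1/2$ and $1\le L\le B/h$ we set
\[
\lambda=h^{-1/s},\qquad \varepsilon=h/L,\qquad
\kappa=2\lambda\varepsilon=2h^{1-1/s}/L.
\]
We always take $h$ so small, depending on $s,B,\rho$, that
\begin{equation}\label{eqn:par}
e^{-\lambda\rho^2/2}\le h^2\le\kappa\le\frac1{2L}.
\end{equation}
The variable in $\R^n$ is denoted by $X$. We put $\Pi=\varepsilon D_X$,
$|\Pi|^2=\sum\Pi_j^2$, and
\[
G=e^{-\lambda|\Pi|^2}e^{-\lambda|X|^2}.
\]
This operator is a contraction on $L^2$ and maps $\mathscr S'$ into
$\mathscr S$. By the product rule,
\[
e^{-\lambda|X|^2}\Pi=(\Pi-i\kappa X)e^{-\lambda|X|^2},\qquad
e^{-\lambda|\Pi|^2}X=(X+i\kappa\Pi)e^{-\lambda|\Pi|^2},
\]
and therefore
\begin{equation}\label{eqn:conj}
GX=(X+i\kappa\Pi)G,\qquad G\Pi=(\Pi-i\kappa X+\kappa^2\Pi)G.
\end{equation}

Given $v\in L^2$ with $\|v\|\le1/4$, we define $w$, $\omega$ and $r>0$ by
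\begin{equation}\label{eqn:r}
w=Gv,\qquad
\omega=\bigl(\|w\|^2+e^{-\lambda\rho^2}\bigr)^{1/2}=e^{-\lambda r^2}.
\end{equation}
Since $e^{-\lambda\rho^2}\le\omega^2\le1/8<e^{-2}$, we have
\begin{equation}\label{eqn:r-bounds}
\lambda^{-1}\le r^2\le1,\qquad \varepsilon\le\kappa r^2,\qquad
e^{-\lambda\rho^2}\le h^2\omega\le\kappa\omega.
\end{equation}
A {\it monomial of degree $m$} means a product of $m$ factors taken from
$X_1,\dots,X_n$, $\Pi_1,\dots,\Pi_n$. In this section the constants $C$
depend only on $n$.

The first lemma says that $X$ and $\Pi$ have size $r$ when they act on $w$.

\begin{lemma}\label{lem:moment}
If $M$ is a monomial of degree $m\le2$, then $\|Mw\|\le Cr^m\omega$.
\end{lemma}

\begin{proof}
Clearly $\|e^{\lambda|\Pi|^2/2}w\|\le1$. The operator
$e^{-\lambda|\Pi|^2}$ is the convolution with
$K(z)=(\lambda/\pi\kappa^2)^{n/2}e^{-\lambda|z|^2/\kappa^2}$. From
$|X|^2/2\le|X-z|^2+|z|^2$ and Young's inequality we get
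\[
\|e^{\lambda|X|^2/2}w\|\le\|e^{\lambda|z|^2}K\|_{L^1}\|v\|
\le(1-\kappa^2)^{-n/2}\le C.
\]
For every $q\ge0$,
\[
q\le2r^2+\frac2\lambda e^{\lambda(q-2r^2)/2}
\le2r^2\bigl(1+\omega e^{\lambda q/2}\bigr).
\]
Taking $q=|X|^2$ and, on the Fourier side, $q=|\Pi|^2$, we obtain
\[
\bigl\||X|^2w\bigr\|+\bigl\||\Pi|^2w\bigr\|\le Cr^2\omega.
\]
This settles $M=X_jX_k$ and $M=\Pi_j\Pi_k$. It also settles $m=1$,
because then $\|Mw\|^2=(M^2w,w)$. For the mixed products we use
$\varepsilon\le r^2$,
\[
\|X_j\Pi_kw\|^2=(\Pi_k^2w,X_j^2w)-2i\varepsilon\delta_{jk}(\Pi_kw,X_jw)
\le Cr^4\omega^2,
\]
and $\Pi_kX_j=X_j\Pi_k-i\varepsilon\delta_{jk}$.
\end{proof}

For $f\in C_0^\infty(\R^n)$ we set
\[
|f|_\rho=\int(1+|\zeta|)\,e^{2\rho|\zeta|^{1/s}}
|\widehat f(\zeta)|\,d\zeta.
\]
This quantity dominates $\sup|f|+\sup|\nabla f|$. Gevrey regularity is
needed only for the next lemma.

\begin{lemma}\label{lem:comm}
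We have $\|Gfv-fw\|\le C|f|_\rho\,\kappa\omega$.
\end{lemma}

\begin{proof}
Let $g=e^{-\lambda|X|^2}v$, so that $Gfv-fw=[e^{-\lambda|\Pi|^2},f]g$. Put
\[
E=e^{-\psi(D)},\qquad \psi(\xi)=\lambda\min(\varepsilon|\xi|,\rho)^2.
\]
Then $\|E-e^{-\lambda|\Pi|^2}\|\le e^{-\lambda\rho^2}\le\kappa\omega$.
Hence $\|Eg\|\le2\omega$, and it is enough to estimate $[E,f]g$. Its
Fourier transform is
\[
(2\pi)^{-n/2}\int\widehat f(\zeta)
\bigl(e^{\psi(\xi-\zeta)-\psi(\xi)}-1\bigr)
\widehat{Eg}(\xi-\zeta)\,d\zeta.
\]
Since $\min(q,1)\le q^{1/s}$ for $q\ge0$ and $\lambda\varepsilon^{1/s}\le1$,
\[
|\psi(\xi-\zeta)-\psi(\xi)|\le2\rho\lambda\min(\varepsilon|\zeta|,1)
\le\min\bigl(\kappa|\zeta|,\,2\rho|\zeta|^{1/s}\bigr).
\]
By $|e^q-1|\le|q|e^{|q|}$, the middle factor of the integrand is at most
$\kappa|\zeta|e^{2\rho|\zeta|^{1/s}}$ in modulus. Young's inequality now
gives $\|[E,f]g\|\le\kappa|f|_\rho\|Eg\|$.
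\end{proof}

The two lemmas will be used in the following form.

\begin{proposition}\label{prop:form}
Let $M$ be a monomial of degree $m\le2$.
\begin{enumerate}
\item[\textup{(1)}] If $f\in C_0^\infty(\R^n)$, then
\[
|\im(GMfv,w)|\le C\bigl(\kappa r^m|\re f|_\rho+|\im f|_\rho\bigr)\omega^2.
\]
\item[\textup{(2)}] If $|f(X)|\le\langle X\rangle^2$ on $\R^n$ and $f=0$
for $|X|<\rho$, then
\[
|(GMfv,w)|\le Ch^2\omega^2.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eqn:conj}, $GM=(M+\kappa M')G$, where $M'$ is a linear
combination of monomials of degree $m$ with bounded coefficients. Thus
\begin{equation}\label{eqn:form}
(GMfv,w)=\bigl(Gfv,(M+\kappa M')^*w\bigr).
\end{equation}

(1)\enskip By \eqref{eqn:form} and Lemmas \ref{lem:moment} and
\ref{lem:comm},
\[
|(GMfv,w)-(fw,M^*w)|\le C|f|_\rho\,\kappa r^m\omega^2.
\]
In particular $|(GMfv,w)|\le C|f|_\rho\,\omega^2$. Applied to $\im f$,
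this accounts for the second term of the claim, so we may assume that $f$
is real. Then
\[
2i\im(fw,M^*w)=((Mf-fM^*)w,w).
\]
The operator $Mf-fM^*$ is $0$ if $m=0$ and $[M,f]$ if $m=1$. If
$M=Y_1Y_2$ with $Y_1,Y_2$ of degree one, it equals
\[
Y_1[Y_2,f]+[Y_1,f]Y_2+f[Y_1,Y_2].
\]
Here $[Y_j,f]$ and $f[Y_1,Y_2]$ are functions bounded by
$\varepsilon|f|_\rho$. In all cases Lemma \ref{lem:moment} gives
$|\im(fw,M^*w)|\le C\varepsilon|f|_\rho\,\omega^2$, and
$\varepsilon\le\kappa r^m$ by \eqref{eqn:r-bounds}.

(2)\enskip We have
\[
\|Gfv\|\le\sup_{|X|\ge\rho}\langle X\rangle^2e^{-\lambda|X|^2}
\le2e^{-\lambda\rho^2}\le2h^2\omega.
\]
The claim follows from \eqref{eqn:form} and Lemma \ref{lem:moment}.
\end{proof}

\section{Microlocal energy estimate}\label{sec:energy}

From now on (A) holds, $\gamma$ is backward nontrapping, and $t_0>0$ is
fixed. Constants may depend on $P$, $\gamma$ and $t_0$, but not on $h$ or
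on the time.

We begin with the standard description of $\gamma$. The energy
$p_0=p(\gamma(\tau))$ is a positive constant and $(a_{jk})$ is uniformly
elliptic, so $C^{-1}\le|\eta|\le C$. As $\tau\to-\infty$,
\[
\frac d{d\tau}(y\cdot\eta)=2p_0+O(\langle y\rangle^{-\sigma})\to2p_0,
\]
whence $|y|\ge|\tau|/C$ for large $|\tau|$. Thus
$\dot\eta=O(|\tau|^{-1-\sigma})$ is integrable, $\eta$ has a limit
$\eta_-\ne0$, and $\dot y\to\eta_-$. Consequently
\begin{equation}\label{eqn:flow}
\lim_{\tau\to-\infty}\frac{y(\tau)}\tau=\eta_-,\qquad
C^{-1}\le\frac{\langle y(\tau)\rangle}{1-2\tau}\le C\quad(\tau\le0).
\end{equation}

For $0\le t\le t_0$ we set
\[
\tau=\frac{t-t_0}h,\qquad L=1-2\tau,\qquad (y,\eta)=\gamma(\tau).
\]
Then $1\le L\le B/h$ with $B=1+2t_0$, and we use the notation of Section
\ref{sec:weight} with this $L$. In particular $\varepsilon$, $\kappa$,
$\Pi$ and $G$ depend on $\tau$. A dot denotes $\partial_\tau$. Define a
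unitary operator $U_\tau$ by
\[
U_\tau g(X)=L^{n/2}e^{-i(\eta\cdot X-|X|^2/2)/\varepsilon}\,g(y+LX),
\]
and put
\[
N_h(t)=\|GU_\tau u(t)\|\quad(0\le t\le\min(t_0,T)).
\]
The goal of this section is the following estimate.

\begin{theorem}\label{thm:energy}
Suppose that $\|u(t)\|\le1/4$ on $[0,T]$. There exist $\rho,\theta,C>0$
such that
\[
N_h(t)^2\le\exp(Ch^{\sigma-1/s})
\bigl(N_h(0)^2+e^{-\rho^2/h^{1/s}}\bigr)^\theta
\]
for $0\le t\le\min(t_0,T)$ and all sufficiently small $h$.
\end{theorem}

We set $v(\tau)=U_\tau u(t_0+h\tau)$ and define $w,\omega,r$ by
\eqref{eqn:r}. The number $\rho$ will be fixed in Lemma \ref{lem:rem}.
By \eqref{eqn:ivp} we have $u\in C^1([0,T];\mathscr S')$, and the kernel
of $GU_\tau$ is a smooth function of $\tau$ with values in
$\mathscr S(\R^{2n})$. Hence $w$ is $C^1$ with values in $\mathscr S$,
which justifies the computations below.

To write down the equation for $v$, we move the derivatives in $P$ to the
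left:
\begin{gather*}
P=\frac12\sum_{j,k}D_jD_k\,a_{jk}+\sum_jD_j\,\widetilde b_j+\widetilde c,\\
\widetilde b_j=b_j+i\sum_k\partial_ka_{jk},\qquad
\widetilde c=c+i\sum_j\partial_jb_j-\frac12\sum_{j,k}\partial_j\partial_ka_{jk}.
\end{gather*}
Differentiation lowers the order of a function by one, so
$\widetilde b_j$ and $\widetilde c$ satisfy the conditions imposed on
$b_j$ and $c$ in (A). We introduce $\Xi=\Pi-X$ and
\begin{gather*}
A_{jk}(X)=a_{jk}(y+LX)-\delta_{jk},\\
f_j(X)=h\widetilde b_j(y+LX),\qquad
f_0(X)=\sum_{j=1}^n\eta_jf_j(X)+h^2\widetilde c(y+LX).
\end{gather*}

\begin{lemma}\label{lem:eq}
We have $ih\dot v=(Q-p_0+R)v$, where $Q=\frac12|X+\Pi|^2-|X|^2$ and
\begin{equation}\label{eqn:R}
\begin{split}
R={}&\frac12\sum_{j,k}\Xi_j\Xi_kA_{jk}
+\sum_{j,k}\eta_k\Xi_j\bigl(A_{jk}-A_{jk}(0)\bigr)\\
&+\frac12\sum_{j,k}\eta_j\eta_k
\bigl(A_{jk}-A_{jk}(0)-X\cdot\nabla A_{jk}(0)\bigr)
+\sum_{j=1}^n\Xi_jf_j+f_0.
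\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Since $U_\tau(hD)U_\tau^{-1}=\eta+\Xi$,
\[
U_\tau h^2PU_\tau^{-1}
=\frac12\sum_{j,k}(\eta_j+\Xi_j)(\eta_k+\Xi_k)(\delta_{jk}+A_{jk})
+\sum_{j=1}^n\Xi_jf_j+f_0.
\]
Differentiating the three factors of $U_\tau g$, with $\dot L=-2$ and
$1/\varepsilon=L/h$, we find
\begin{align*}
ih\dot U_\tau U_\tau^{-1}
&=-in\varepsilon+\bigl(L\dot\eta\cdot X-2\eta\cdot X+|X|^2\bigr)
-(\dot y-2X)\cdot(\eta+\Xi)\\
&=|X|^2+X\cdot\Xi+\Xi\cdot X+L\dot\eta\cdot X-\dot y\cdot\Xi-\dot y\cdot\eta.
\end{align*}
The equations \eqref{eqn:ham} give $\dot y\cdot\eta=2p_0$ and
\[
\dot y_j=\eta_j+\sum_kA_{jk}(0)\eta_k,\qquad
L\dot\eta=-\frac12\sum_{j,k}\eta_j\eta_k\nabla A_{jk}(0).
\]
It remains to add the two operators, noting that
$\frac12\sum\eta_j\eta_k(\delta_{jk}+A_{jk}(0))=p_0$ and
$\frac12|\Xi|^2+|X|^2+X\cdot\Xi+\Xi\cdot X=Q$.
\end{proof}

The leading contribution of $Q$ and $\dot G$ to the energy has a
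favorable sign.

\begin{lemma}\label{lem:free}
We have $\re(h\dot Gv,w)+\im(GQv,w)\le C\kappa^2r^2\omega^2$.
\end{lemma}

\begin{proof}
From $\dot\varepsilon=2\varepsilon/L$ we get $h\dot G=-2\kappa|\Pi|^2G$.
By \eqref{eqn:conj},
\[
GQ=\bigl\{Q+i\kappa\bigl(|\Pi|^2-|X|^2-X\cdot\Pi-\Pi\cdot X\bigr)
+\kappa^2Q'\bigr\}G,
\]
where $Q'$ is a linear combination of monomials of degree two with
bounded coefficients. The factor of $i\kappa$ is $2|\Pi|^2-|X+\Pi|^2$,
and $Q$ is symmetric. Therefore the left side of the claim equals
\[
-\kappa\sum_j\|(X_j+\Pi_j)w\|^2+\kappa^2\im(Q'w,w),
\]
and Lemma \ref{lem:moment} applies to the last term.
\end{proof}

\noindent{\bf Remark.}\enskip
This sign is the reason for our choice of $L$ and of the phase in
$U_\tau$. If $(x,\xi)$ and $(y,\eta)$ are free trajectories, then
$X=(x-y)/L$ and $\Pi=\xi-\eta+X$ satisfy $\dot X=\dot\Pi=(X+\Pi)/L$, so
that $|X|^2+|\Pi|^2$ is nondecreasing.

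\begin{lemma}\label{lem:rem}
If $\rho>0$ is fixed sufficiently small, then
\[
|\im(GRv,w)|\le C\kappa L^{-\sigma}\bigl(r^2+(hL)^{1/s}\bigr)\omega^2.
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:flow} there is $\rho_0\in(0,1]$ such that
$L/C\le\langle y+LX\rangle\le CL$ for $|X|\le2\rho_0$. Let us write
$f=O_s(a)$ if
\[
|\partial_X^\alpha f|\le aC^{1+|\alpha|}\alpha!^s\quad(|X|\le2\rho_0)
\]
with $C$ independent of $\alpha,h,\tau$. A function of order $\nu$,
evaluated at $y+LX$, is $O_s(L^\nu)$. Since $hL\le B$, it follows that
$A_{jk}=O_s(L^{-\sigma})$ and
\begin{equation}\label{eqn:lower}
\re f_j=O_s(hL^{1-\sigma}),\qquad \im f_j=O_s(hL^{1/s-1-\sigma})
\quad(0\le j\le n).
\end{equation}
For $A=A_{jk}$, Taylor's formula reads
\begin{gather*}
A-A(0)=\sum_lX_l\int_0^1(\partial_lA)(qX)\,dq,\\
A-A(0)-X\cdot\nabla A(0)
=\sum_{l,l'}X_lX_{l'}\int_0^1(1-q)(\partial_l\partial_{l'}A)(qX)\,dq,
\end{gather*}
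and the integrals are real and $O_s(L^{-\sigma})$. Hence $R$ is a finite
sum of terms $Mf$ of two kinds. In the first, $M$ has degree two and $f$
is real and $O_s(L^{-\sigma})$. In the second, $M$ has degree at most one
and $f$ satisfies the bounds \eqref{eqn:lower}.

As $s>1$, there is a fixed function $\chi=O_s(1)$, supported in
$|X|<2\rho_0$, with $0\le\chi\le1$ and $\chi=1$ for $|X|\le\rho_0$.
If $f=O_s(a)$, Leibniz's rule and integration by parts give
\[
|\zeta|^N|\widehat{\chi f}(\zeta)|\le aC^{1+N}N!^s\quad(N=0,1,2,\dots).
\]
Taking for $N$ the integer part of $(|\zeta|/eC)^{1/s}$, we get
$|\widehat{\chi f}(\zeta)|\le C'ae^{-\delta_0|\zeta|^{1/s}}$. One
$\delta_0>0$, independent of $h$ and $\tau$, serves for all the terms of
$R$. We fix $\rho\le\min(\rho_0,\delta_0/4)$. Then $|\chi f|_\rho\le Ca$,
and Proposition \ref{prop:form} (1) yields
\[
|\im(GR\chi v,w)|\le
C\bigl(\kappa r^2L^{-\sigma}+\kappa hL^{1-\sigma}+hL^{1/s-1-\sigma}\bigr)
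\omega^2.
\]

For $R(1-\chi)$ we use \eqref{eqn:R} as it stands. The quantities
$A_{jk}(X)$ and $\nabla A_{jk}(0)$ are uniformly bounded, and
$h\langle y+LX\rangle\le C\langle X\rangle$. So every coefficient in
\eqref{eqn:R} is $O(\langle X\rangle^2)$ on $\R^n$, and Proposition
\ref{prop:form} (2) gives
\[
|(GR(1-\chi)v,w)|\le Ch^2\omega^2.
\]
Finally,
\[
\kappa L^{-\sigma}(hL)^{1/s}=2hL^{1/s-1-\sigma},
\]
and this dominates both $\kappa hL^{1-\sigma}$ and $h^2$ up to a
constant, because $hL\le B$ and $\sigma<1/s<1$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:energy}}]
By Lemma \ref{lem:eq},
\[
h\omega\dot\omega=\re(h\dot w,w)
=\re(h\dot Gv,w)+\im(GQv,w)+\im(GRv,w).
\]
Since $\omega=e^{-\lambda r^2}$ and $2h\lambda=\kappa L$, the left side
is $-\frac12\kappa L\omega^2\,d(r^2)/d\tau$. Lemmas \ref{lem:free} and
\ref{lem:rem}, together with $\kappa\le L^{-\sigma}$, therefore give
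\begin{equation}\label{eqn:di}
\frac d{d\tau}r^2\ge-CL^{-1-\sigma}r^2-Ch^{1/s}L^{1/s-1-\sigma}.
\end{equation}
Now
\[
\int_{-\infty}^0L^{-1-\sigma}\,d\tau=\frac1{2\sigma},\qquad
\int_{-t_0/h}^0h^{1/s}L^{1/s-1-\sigma}\,d\tau=O(h^\sigma).
\]
By Gronwall's inequality, with $\theta=e^{-C/2\sigma}$,
\[
r(\tau)^2\ge\theta\,r(-t_0/h)^2-C'h^\sigma.
\]
We multiply by $-2\lambda$ and exponentiate. As $N_h(t)\le\omega(\tau)$
and $\omega(-t_0/h)^2=N_h(0)^2+e^{-\lambda\rho^2}$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}

It remains to see that $N_h$ detects the two wave front sets. We keep the
notation of Section \ref{sec:energy}, and use on $\R^{2n}$ the coordinates
\[
Z=(Z',Z'')=\Bigl(\frac{x-y}L,\ \xi-\eta\Bigr).
\]

\begin{lemma}\label{lem:fbi}
Let $\Lambda\ge1$. If $h$ is sufficiently small and
$\Lambda^{-1}\le\mu L\le\Lambda$, then
\[
\frac12\|e^{-3\lambda|Z|^2}T_{h,\mu}g\|\le\|GU_\tau g\|
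\le2\|e^{-\lambda|Z|^2/4}T_{h,\mu}g\|\quad(g\in L^2(\R^n)).
\]
\end{lemma}

\begin{proof}
By density we may take $g\in\mathscr S$. Let $W\in\mathscr S(\R^{2n})$ be
its Wigner function (see \cite{Fo}), defined by
\begin{equation}\label{eqn:wigner}
g(x+z/2)\overline{g(x-z/2)}=\int e^{iz\cdot\xi/h}W(x,\xi)\,d\xi.
\end{equation}
Expanding $|T_{h,\mu}g|^2$ as a double integral, inserting
\eqref{eqn:wigner} and integrating in $z$, we obtain the classical identity
\[
|T_{h,\mu}g|^2=\Gamma*W,\qquad
\Gamma(x,\xi)=(\pi h)^{-n}e^{-\mu|x|^2/h-|\xi|^2/\mu h}.
\]
We treat $\|GU_\tau g\|^2$ in the same way. In the variable $x=y+LX$, the
operator $e^{-2\lambda|\Pi|^2}$ is the convolution with
$(8\pi\lambda h^2)^{-n/2}e^{-|z|^2/8\lambda h^2}$. Hence
\begin{align*}
\|GU_\tau g\|^2
&=(8\pi\lambda h^2)^{-n/2}\iint
e^{-2\lambda|Z'|^2-(1+\kappa^2)|z|^2/8\lambda h^2-iz\cdot(\eta-Z')/h}\\
&\hspace{45mm}\times g(x+z/2)\overline{g(x-z/2)}\,dz\,dx\\
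&=(1+\kappa^2)^{-n/2}\iint e^{-\lambda Z\cdot S^{-1}Z}\,W\,dx\,d\xi,
\end{align*}
where the positive definite matrix $S$ is given by
\[
Z\cdot S^{-1}Z=2|Z'|^2+\frac2{1+\kappa^2}|Z'+Z''|^2.
\]
In the coordinates $Z$, convolution with $\Gamma$ is convolution with the
probability density proportional to $e^{-\lambda Z\cdot S_1^{-1}Z}$, where
\[
S_1=\frac\kappa2\,\mathrm{diag}\bigl((\mu L)^{-1}I_n,\ \mu LI_n\bigr).
\]
As $h\to0$ we have $\kappa\to0$ and $S_1\to0$ uniformly, so $S_2=S-S_1$
is positive definite for small $h$. Covariances of Gaussians add under
convolution, that is,
\[
\Gamma*e^{-\lambda Z\cdot S_2^{-1}Z}
=(\det S_2/\det S)^{1/2}\,e^{-\lambda Z\cdot S^{-1}Z}.
\]
Since $\Gamma$ is even, we conclude that
\[
\|GU_\tau g\|^2
=\Bigl(\frac{\det S}{(1+\kappa^2)^n\det S_2}\Bigr)^{1/2}
\iint e^{-\lambda Z\cdot S_2^{-1}Z}\,|T_{h,\mu}g|^2\,dx\,d\xi.
\]
As $h\to0$, the factor in front tends to $1$, and the quadratic form
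$Z\cdot S_2^{-1}Z$ tends to $2|Z'|^2+2|Z'+Z''|^2$. The eigenvalues
$3\pm\sqrt5$ of the latter lie in $(1/2,6)$, which proves the lemma.
\end{proof}

We call a function of $h$ {\it negligible} if it is
$O(e^{-\delta/h^{1/s}})$ as $h\to0$ for some $\delta>0$.

\begin{lemma}\label{lem:wf}
Fix $g\in L^2(\R^n)$ and $t\in[0,t_0]$, and let $\tau=(t-t_0)/h$.
\begin{enumerate}
\item[\textup{(1)}] For $t=t_0$, $\|GU_\tau g\|$ is negligible if and
only if $\gamma(0)\notin\WF(g)$.
\item[\textup{(2)}] For $t<t_0$, $\|GU_\tau g\|$ is negligible if and
only if $z_t=((t-t_0)\eta_-,\eta_-)$ is not in $\HWF(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be the constant in Definitions \ref{def:wf} and \ref{def:hwf}.
Put $\mu_h=\mu$ if $t=t_0$, and $\mu_h=h\mu$ if $t<t_0$. In both cases
$\mu_hL$ has a positive limit as $h\to0$. By Lemma \ref{lem:fbi}, the
quantity $J_d=\|T_{h,\mu_h}g\|_{L^2(|Z|<d)}$ satisfies
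\[
\frac12e^{-3\lambda d^2}J_d\le\|GU_\tau g\|
\le2J_d+2e^{-\lambda d^2/4}\|g\|\quad(d>0).
\]
Therefore $\|GU_\tau g\|$ is negligible if and only if $J_d$ is
negligible for some $d>0$. (For the direct implication, take $d$ small.)

(1)\enskip Here $Z=(x,\xi)-\gamma(0)$, so the last condition is
Definition \ref{def:wf}.

(2)\enskip Since $T_{h,h\mu}g(x,\xi)=h^{-n/2}T_{1,\mu}g(x,\xi/h)$, we have
$J_d=\|T_{1,\mu}g\|_{L^2(h^{-1}\Omega_{h,d})}$ with
\[
\Omega_{h,d}=\Bigl\{(x,\xi):
\frac{|x-hy|^2}{(hL)^2}+|\xi-\eta|^2<d^2\Bigr\}.
\]
As $h\to0$, we have $hL\to2(t_0-t)>0$, and $(hy,\eta)\to z_t$ by
\eqref{eqn:flow}. So $J_d$ is negligible for some $d$ if and only if
\begin{equation}\label{eqn:ball}
\|T_{1,\mu}g\|_{L^2(h^{-1}\Omega)}\ \text{is negligible for some ball
$\Omega$ centered at $z_t$}.
\end{equation}
If $z_t\notin\HWF(g)$, then \eqref{eqn:ball} holds for any such ball with
closure in $\Sigma\setminus\{0\}$. Conversely, assume \eqref{eqn:ball}.
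The balls $k\Omega$, $k=1,2,\dots$, cover a conic neighborhood of $z_t$
up to a bounded set, and $|x|^{1/s}+|\xi|^{1/s}\le Ck^{1/s}$ on $k\Omega$.
Taking $h=1/k$ and summing over $k$, we obtain the condition of
Definition \ref{def:hwf} with a sufficiently small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
After multiplying $u$ by a constant, we have $\|u(t)\|\le1/4$ on $[0,T]$.
By \eqref{eqn:main-1} and Lemma \ref{lem:wf} (2), $N_h(0)$ is negligible.
Since $h^{\sigma-1/s}=o(h^{-1/s})$, Theorem \ref{thm:energy} shows that
$N_h(t)$ is negligible for $0\le t\le\min(t_0,T)$. Now Lemma
\ref{lem:wf} (2) gives \eqref{eqn:main-2}. If $t_0<T$, Lemma
\ref{lem:wf} (1) gives
\begin{equation}\label{eqn:point}
\gamma(0)\notin\WF(u(t_0)).
\end{equation}

By Definition \ref{def:hwf}, the set
\[
I=\{t\in(0,T):(-t\eta_-,\eta_-)\notin\HWF(u_0)\}
\]
is open, and it contains $t_0$ when $t_0<T$. For each $\tau_0\in\R$, the
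curve $\gamma(\cdot+\tau_0)$ is backward nontrapping with the same
$\eta_-$. We may thus apply \eqref{eqn:point} to this curve, with any
$t\in I$ in place of $t_0$. It follows that
$\gamma(\tau_0)\notin\WF(u(t))$ for all $\tau_0\in\R$ and $t\in I$, which
is \eqref{eqn:main-3}.
\end{proof}

\end{document}
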